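\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sC}{\mathsf C}
\newcommand{\bx}{\mathbf x}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ki}{\mathcal I}
\newcommand{\kk}{\mathcal K}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kr}{\mathcal R}
\newcommand{\kv}{\mathcal V}
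\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On the universal ideal twist...]{On the universal ideal twist for the Hilbert scheme of points on an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug and Sosna used the universal ideal sheaf to construct an autoequivalence of the Calabi--Yau cover of the Hilbert scheme of $n$ points on an Enriques surface. They showed that it is neither standard nor a spherical twist. We prove that it is not a composition of such autoequivalences either. For $n\geq 3$ this remains true if one also allows all autoequivalences which are induced from the surface or local over the symmetric product. For $n=2$ we factor it into an induced autoequivalence and three inverse spherical twists.
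\end{abstract}
\maketitle

\section{Introduction}

The bounded derived category $\Db(Z)$ of a Calabi--Yau variety $Z$ always has two kinds of symmetries. Shifts, automorphisms and line bundles generate the group $\Aut^{\rm st}(\Db(Z))$ of standard autoequivalences, and every spherical object $E$ gives a spherical twist $\ST_E$; see \cite{ST}. Spherical functors and $\IP$-functors, see \cite{Add}, provide further examples. It is usually possible to tell that such an example is not equal to a known autoequivalence. It is much harder to tell whether it is a composition of known ones, since in higher dimension one has little control over the spherical objects.

In this paper we answer this question for the following example. Let $X$ be an Enriques surface, let $n\geq 2$, and let $\pi\colon \CY_n\to X^{[n]}$ be the Calabi--Yau double cover of the Hilbert scheme of $n$ points. Write $F\colon\Db(X)\to\Db(X^{[n]})$ for the Fourier--Mukai transform along the universal ideal sheaf. The main theorem of Krug and Sosna \cite[Thm.\ 1.1]{KS} says that $\tilde F=\pi^*F$ is split spherical, and that its twist
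\[\tilde T\in\Aut(\Db(\CY_n))\]
descends to $X^{[n]}$, is not standard, and is not a spherical twist. Our first result strengthens this.

\begin{thm}\label{thmA}
For every Enriques surface and every $n\geq 2$, no odd power of $\tilde T$ lies in the group generated by the standard autoequivalences of $\Db(\CY_n)$ and all spherical twists.
\end{thm}

There are two further sources of autoequivalences of $X^{[n]}$, and hence of $\CY_n$. Every autoequivalence $\varphi$ of $\Db(X)$ gives an \emph{induced} autoequivalence $\varphi^{[n]}$ of $\Db(X^{[n]})$; see \cite{Ploog}, and \cite{PS} for the lifts to $\CY_n$. Secondly, call an autoequivalence of $\Db(X^{[n]})$ \emph{local} if its kernel is supported on $X^{[n]}\times_{X^{(n)}}X^{[n]}$. Examples are the $\IP$-twists of \cite{Krug1} and \cite{Krug2}, and the tensor product with the sign representation under the McKay correspondence. Let
\[G_n\subset\Aut(\Db(\CY_n))\]
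be the group generated by the standard autoequivalences, all spherical twists, and the lifts of all induced and all local autoequivalences.

\begin{thm}\label{thmB}
The twist $\tilde T$ lies in $G_n$ if and only if $n=2$. More precisely:
\begin{enumerate}
\item If $n\geq 3$, no odd power of $\tilde T$ lies in $G_n$. This remains true if one adds to the generators the twists along all spherical and $\IP$-functors $\Db(Z)\to\Db(\CY_n)$, where $Z$ is any smooth projective variety with torsion free integral cohomology.
\item Let $n=2$ and let $\varphi\in\Aut(\Db(X))$ be the reflection in $\ko_X$ and $\omega_X$. Then $\pi^*\omega_X^{[2]}$ is a sum $L_1\oplus L_2$ of line bundles, and
\[\tilde T\circ\ST_{\ko}\circ\ST_{L_1}\circ\ST_{L_2}\]
is a lift of $\varphi^{[2]}$.
\end{enumerate}
\end{thm}

Theorem \ref{main} and Corollary \ref{descent} give versions for admissible subcategories of $\Db(X)$ and for the descents of $\tilde T$. We do not decide whether $G_n$ contains a non-zero even power of $\tilde T$ when $n\geq3$; see Remark \ref{even}.

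The closest earlier results are in \cite[Sect.\ 3.3]{KS}. There a rank computation shows that a descent of $\tilde T$ is not generated by standard autoequivalences and the $\IP$-twist of \cite{Krug1}. Under an additional hypothesis, a method of \cite{Add} is also used to separate $\tilde T$ from an abelian group attached to a single exceptional object on $X$. Neither argument applies once arbitrary spherical twists are allowed. For instance, $\ST_\ko$ already changes ranks and supports.

We use instead the torsion in topological K-theory, on which every spherical twist acts trivially. (For its use as a derived invariant of Calabi--Yau varieties, compare \cite{AddBr}.) We construct a $2$-torsion class $\xi$ on $\CY_n$ and a functor $Q\colon\Db(\CY_n)\to\Db(X)$ such that
\[Q\tilde T(\xi)=[\omega_X]-[\ko_X]\neq0.\]
The main work is to prove that $Q\gamma(\xi)=0$ for every $\gamma\in G_n$ if $n\geq 3$. For this we write the kernel of an arbitrary composition as a sum of terms described by graphs. Each relevant graph contains two edge-disjoint paths, and these force the corresponding term to be divisible by $2$.

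Section \ref{prelim} collects the background. Theorem \ref{thmA} and the first part of Theorem \ref{thmB} are proved in Section \ref{proofs}, and the relation for $n=2$ in Section \ref{square}.

\smallskip
\noindent
\textbf{Conventions.} The ground field is $\IC$ and functors are derived. Functors between derived categories of varieties are of Fourier--Mukai type, and their cones are formed on the level of kernels. The right adjoint of $P$ is $P^R$. A \emph{spherical twist} always means the twist along a spherical object. We write $\mathrm M_L$ for the tensor product with $L$.

\section{Preliminaries}\label{prelim}

Throughout, $\varpi\colon\tilde X\to X$ is the K3 cover and $\iota$ its involution.

\subsection{Topological K-theory}\label{ktheory}
For a smooth projective variety $Z$, let $K_0(Z)$ be its Grothendieck group and let $K(Z)$ be the topological K-group $K^0(Z(\IC))$. The map $K_0(Z)\to K(Z)$ commutes with products, pull-backs and push-forwards. A Fourier--Mukai transform $P\colon\Db(Z)\to\Db(Z')$ therefore induces a homomorphism $P\colon K(Z)\to K(Z')$, compatibly with composition; see \cite[Sect.\ 2]{AT}. This homomorphism depends only on the class of the kernel in $K(Z\times Z')$. In particular, it is constant when the kernel moves in a connected family.

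Set $t=[\omega_X]-[\ko_X]\in K(X)$.

\begin{lemma}\label{kx}
The torsion subgroup of $K(X)$ is $\{0,t\}$, and $t\notin 2K(X)$. There is a class $\beta\in K(\tilde X)$ of rank zero with $\varpi_*\beta=t$ and $\iota_*\beta=-\beta$.
\end{lemma}

\begin{proof}
On a surface, the homomorphism $(\rk,c_1,\chi)$ from $K(X)$ to $\IZ\oplus\Ho^2(X,\IZ)\oplus\IZ$ is injective. It sends $t$ to $(0,K_X,0)$, and $\Ho^2(X,\IZ)=\IZ^{10}\oplus(\IZ/2\IZ)K_X$. This proves the first sentence.

By Hopf's exact sequence, the cokernel of $\Ho_2(\tilde X,\IZ)\to\Ho_2(X,\IZ)$ is $\Ho_2(\IZ/2\IZ,\IZ)=0$. So there is $b\in\Ho^2(\tilde X,\IZ)$ with $\varpi_*b=K_X$. Choose $\beta$ with $(\rk,c_1,\chi)=(0,b,0)$. Then $\varpi_*\beta$ has the same invariants as $t$. Finally, $\beta+\iota_*\beta=\varpi^*t=0$.
\end{proof}

\begin{definition}
Let $N\subset\Aut(\Db(\CY_n))$ be the normal subgroup of autoequivalences which fix every class $\zeta\in K(\CY_n)$ with $2\zeta=0$.
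\end{definition}

\begin{lemma}\label{inN}
Let $Z$ be smooth and projective with torsion free integral cohomology. Then $N$ contains the twist along every spherical or $\IP$-functor $P\colon\Db(Z)\to\Db(\CY_n)$. In particular, $N$ contains all spherical twists.
\end{lemma}

\begin{proof}
The twist acts on $K(\CY_n)$ as $\id-PP^R$ in the spherical case. In the case of a $\IP$-functor it acts as $\id-PP^R+PHP^R$ for an autoequivalence $H$ of $\Db(Z)$; see \cite{Add}. The group $K(Z)$ is torsion free by \cite{AH}, so $P^R$ kills all torsion classes. For the last statement let $Z$ be a point.
\end{proof}

\subsection{Canonical covers and lifts}\label{lifts}
Let $Z$ be smooth and projective with $\omega_Z$ of order $2$. Let $\pi\colon\tilde Z\to Z$ be its canonical cover, with involution $\tau$. A \emph{lift} of $\gamma\in\Aut(\Db(Z))$ is a functor $\tilde\gamma$ with $\pi_*\tilde\gamma\simeq\gamma\pi_*$ and $\tilde\gamma\pi^*\simeq\pi^*\gamma$. By \cite[Sect.\ 4]{BM}, lifts exist, are autoequivalences, and are unique up to composition with $\tau_*$.

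They can be described as follows. Let $\kp$ be the kernel of $\gamma$. A kernel $\tilde\kp$ defines a lift as soon as
\begin{equation}\label{liftcrit}
(\id\times\pi)_*\tilde\kp\simeq(\pi\times\id)^*\kp;
\end{equation}
see \cite[Lem.\ 4.4]{BM}. The canonical cover of $Z\times Z$ is $\rho\colon(\tilde Z\times\tilde Z)/(\tau,\tau)\to Z\times Z$. Since $\kp$ is simple and $\kp\otimes\omega_{Z\times Z}\simeq\kp$, we have $\kp\simeq\rho_*\kp'$ for some $\kp'$; see \cite[Prop.\ 2.5]{BM}. For any such $\kp'$, the pull-back of $\kp'$ to $\tilde Z\times\tilde Z$ satisfies (\ref{liftcrit}) by base change.

Let $i\colon\ki\to\Db(Z)$ be an admissible subcategory. The projection $ii^R$ and its counit are represented by kernels, uniquely up to isomorphism; see \cite[Thm.\ 7.1]{Kuz}. By \cite[Sect.\ 3.2]{KS}, the functor $\pi^*i$ is split spherical and its cotwist is a shift of the Serre functor of $\ki$. Its twist $\tilde T_\ki=\cone(\pi^*ii^R\pi_*\to\id)$ is a lift of
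\begin{equation}\label{TI}
T_\ki=\cone\bigl(ii^R\oplus\mathrm M_{\omega_Z}ii^R\mathrm M_{\omega_Z}\to\id\bigr).
\end{equation}
A semi-orthogonal decomposition $\ki=\langle\ki_1,\ki_2\rangle$ gives
\begin{equation}\label{factor}
\tilde T_\ki\simeq\tilde T_{\ki_1}\tilde T_{\ki_2};
\end{equation}
see \cite[Thm.\ 11]{AA} or \cite[Thm.\ 4.14]{HLS}. If $\ki$ is generated by an exceptional object $E$, then $\tilde T_\ki=\ST_{\pi^*E}$, and we write $T_E$ for $T_\ki$.

For $Z=X^{[n]}$, the functor $F$ is fully faithful by \cite[Thm.\ 1.2]{KS}. We have $\tilde T=\tilde T_{F(\Db(X))}$ and
\begin{equation}\label{monad}
\tilde F^R\tilde F\simeq\id\oplus\mathrm M_{\omega_X}[2-2n].
\end{equation}

\begin{lemma}\label{sphlift}
Let $S\in\Db(Z)$ be spherical. Then $S\simeq\pi_*L$, where $L$ and $\tau^*L$ are orthogonal spherical objects, and $\ST_L\ST_{\tau^*L}$ is a lift of $\ST_S$.
\end{lemma}

\begin{proof}
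As $S$ is simple and $S\otimes\omega_Z\simeq S$, we can write $S\simeq\pi_*L$. The space $\Hom^*(L\oplus\tau^*L,L)\simeq\Hom^*(S,S)$ is two-dimensional. By Serre duality, $\Hom^*(L,L)$ is already non-zero in degrees $0$ and $\dim Z$. This gives the first claim. By orthogonality, the kernel of $\ST_L\ST_{\tau^*L}$ is the cone of
\[(L^\vee\boxtimes L)\oplus(\tau^*L^\vee\boxtimes\tau^*L)\to\ko_\Delta.\]
Since $\pi^*S\simeq L\oplus\tau^*L$, it satisfies (\ref{liftcrit}) for $\kp=\cone(S^\vee\boxtimes S\to\ko_\Delta)$.
\end{proof}

\subsection{The equivariant description of $\CY_n$}\label{model}
By a torsor we mean a $\IZ/2\IZ$-torsor. The \emph{sum} of a finite non-empty family of torsors is their product, divided by the group which applies the involution to an even number of factors. It does not depend on an ordering of the family. The sum of an odd number of copies of a torsor is identified with that torsor by the diagonal map. This identification is invariant under permutations of the copies.

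Let $Y$ be the quotient of $\tilde X^n$ by the group which applies $\iota$ to an even number of factors. We write its points as $[\tilde x_1,\dots,\tilde x_n]$. It is an $\sym_n$-equivariant double cover of $X^n$, with fibre
\[Y_\bx=\tilde X_{x_1}+\dots+\tilde X_{x_n}\qquad\text{over }\bx=(x_1,\dots,x_n).\]
Put $B=Y/\sym_n=\tilde X^n/W$, where $W=(\IZ/2\IZ)^{n-1}\rtimes\sym_n$. The stabiliser of $\bx$ in $\sym_n$ acts trivially on $Y_\bx$, so $B\to X^{(n)}$ is a connected \'etale double cover. Since $\pi_1(X^{[n]})=\IZ/2\IZ$, see \cite{OS}, we have $\CY_n=X^{[n]}\times_{X^{(n)}}B$. Let $\mu\colon\CY_n\to B$ be the projection.

By \cite{BKR} and \cite{Hai}, the structure sheaf of the isospectral Hilbert scheme is the kernel of an equivalence. Following \cite{Krug3}, we use it in the direction
\[\Psi\colon\Db_{\sym_n}(X^n)\to\Db(X^{[n]}).\]
This kernel lives on the fibre product over $X^{(n)}$, so $\Psi$ remains an equivalence after \'etale base change. We use it to identify
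\[\Db(X^{[n]})=\Db_{\sym_n}(X^n),\qquad\Db(\CY_n)=\Db_{\sym_n}(Y),\]
and likewise for kernels. Then $\pi^*$ and $\pi_*$ become pull-back and push-forward along $Y\to X^n$.

Let $\Inf$ denote induction from a subgroup, and let $p_i\colon X^n\to X$ be the projections. By \cite[Sect.\ 3.2]{Krug3}, $\Psi(\ko)\simeq\ko$, and the tautological functor $(-)^{[n]}$ corresponds to $\sC=\Inf_{\sym_{n-1}}^{\sym_n}p_1^*$. Thus $\sC(E)=\bigoplus_ip_i^*E$. The ideal sheaf sequence of the universal family gives a triangle
\begin{equation}\label{triangle}
F\to F'\to\sC,\qquad F'=\Ho^*(X,-)\otimes\ko.
\end{equation}

\subsection{Local and induced autoequivalences}\label{locind}
Let $\varphi\in\Aut(\Db(X))$ have kernel $\kp$. The induced autoequivalence $\varphi^{[n]}$ of $\Db_{\sym_n}(X^n)$ has kernel $\Inf_{\sym_n}^{\sym_n\times\sym_n}\kp^{\boxtimes n}$, and $\varphi\mapsto\varphi^{[n]}$ is a homomorphism; see \cite{Ploog}. The local autoequivalences also form a group. They are those whose equivariant kernel is supported on the pairs $(\bx,\bx')$ which agree up to a permutation.

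\begin{definition}
Let $\Gamma\subset\Aut(\Db(\CY_n))$ be the group generated by the lifts of all local and all induced autoequivalences.
\end{definition}

In \cite{Ploog}, \cite{PS} and \cite{KS}, the McKay kernel is used in the other direction. This only conjugates the $\varphi^{[n]}$ by a local autoequivalence, so it leads to the same groups $\Gamma$ and $G_n$.

Let $U=(\tilde X\times\tilde X)/(\iota,\iota)$, with its double cover $\rho\colon U\to X\times X$. A point of $U$ over $(x,x')$ is an isomorphism of torsors $\tilde X_x\to\tilde X_{x'}$. In the same way, let $U_n\to X^n\times X^n$ parametrise the isomorphisms $Y_\bx\to Y_{\bx'}$. By Subsection \ref{lifts}, every element of $\Gamma$ is a composition of functors whose $\sym_n\times\sym_n$-equivariant kernels on $Y\times Y$ are of the following two types.
\begin{enumerate}
\item[(L)] The kernel is the pull-back of an equivariant object $\kp'$ on $U_n$, supported over the pairs $(\bx,\bx')$ which agree up to a permutation. This includes $\tau_*$.
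\item[(I)] Consider the finite \'etale cover of $Y\times Y$ whose points over $(y,y')$ consist of a permutation $\sigma\in\sym_n$ and isomorphisms $\phi_i\colon\tilde X_{x_i}\to\tilde X_{x'_{\sigma(i)}}$ with $(\sum_i\phi_i)(y)=y'$. Each $\phi_i$ defines a map from this cover to $U$. The kernel is the direct image of $\bigotimes_i\phi_i^*\kp'$ for some $\kp'\in\Db(U)$.
\end{enumerate}
To obtain (I), write the kernel of $\varphi$ as $\rho_*\kp'$, push $\kp'^{\boxtimes n}$ forward along the sum map $U^n\to U_n$, induce to $\sym_n\times\sym_n$, and pull back to $Y\times Y$.

\section{Proofs of the main results}\label{proofs}

\subsection{A torsion class moved by the twist}
Choose points $\tilde a_2,\dots,\tilde a_n$ and $\tilde b_3,\dots,\tilde b_n$ of $\tilde X$, with images $a_i$ and $b_i$ in $X$. Define
\begin{align*}
j\colon\tilde X\to Y,&\qquad j(\tilde x)=[\tilde x,\tilde a_2,\dots,\tilde a_n],\\
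h\colon X\to Y,&\qquad h(x)=[\tilde x,\tilde x,\tilde b_3,\dots,\tilde b_n].
\end{align*}
The point $h(x)$ does not depend on the lift $\tilde x$ of $x$, and it is fixed by $\sym_2=\langle(1\,2)\rangle$. So we have functors
\begin{align*}
J&=\Inf_1^{\sym_n}j_*\colon\Db(\tilde X)\to\Db(\CY_n),\\
Q&=(h^*(-))^{\sym_2}\colon\Db(\CY_n)\to\Db(X).
\end{align*}
Since $\tilde X$ is connected, the maps which $J$ and $Q$ induce on topological K-theory do not depend on the chosen points. With $\beta$ as in Lemma \ref{kx}, we set
\[\xi=J(\beta)\in K(\CY_n).\]

\begin{lemma}\label{xi}
We have $2\xi=0$, $\tilde F^R(\xi)=t$, and $Q\tilde F(t)=t$.
\end{lemma}

\begin{proof}
The map $j\iota$ is the map $j$ formed with $\iota(\tilde a_2)$ in place of $\tilde a_2$. Hence $\xi=J(\iota_*\beta)=-\xi$.

The functors $F'$ and $F'^R$ factor through the derived category of a point, so they kill torsion classes. By (\ref{triangle}), we may therefore replace $F$ by $-\sC$ in the other two statements.

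We have $\pi_*J\simeq\bar J\varpi_*$, where $\bar J(E)=\Inf_1^{\sym_n}(E\boxtimes\ko_{a_2}\boxtimes\dots\boxtimes\ko_{a_n})$. Thus $\pi_*\xi=\bar J(t)$. By adjunction $\sC^R\Inf_1^{\sym_n}\simeq\bigoplus_ip_{i*}$, so
\[\sC^R\bar J(t)=t+\chi(t)\sum_{i\geq2}[\ko_{a_i}]=t.\]
Finally, let $L\in\Pic(X)$. Then $h^*\pi^*\sC(L)\simeq L^{\oplus2}\oplus\ko_X^{\oplus(n-2)}$, where $\sym_2$ exchanges the first two summands and acts trivially on the others. Hence $Q\pi^*\sC(L)\simeq L\oplus\ko_X^{\oplus(n-2)}$, and $Q\pi^*\sC(t)=t$.
\end{proof}

We say that an admissible subcategory $\ka\subset\Db(X)$ \emph{carries the torsion} if $t$ is the class of an object of $\ka$. This holds for $\ka=\Db(X)$. It also holds for the orthogonal complement of any exceptional collection, because $\chi(E,t)=\chi(t,E)=0$ for all $E$.

\begin{proposition}\label{action}
If $\ka$ carries the torsion, then $\tilde T_{F(\ka)}^2\in N$ and
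\[\tilde T_{F(\ka)}^k(\xi)=\xi+k\tilde F(t)\qquad\text{for all }k\in\IZ.\]
\end{proposition}

\begin{proof}
Let $i$ be the embedding of $\ka$, so that $ii^R(t)=t$. The twist acts on $K(\CY_n)$ as $\id-\tilde Fii^R\tilde F^R$. If $2\zeta=0$, then $\tilde F^R(\zeta)=\epsilon t$ with $\epsilon\in\{0,1\}$, and the twist sends $\zeta$ to $\zeta+\epsilon\tilde F(t)$. By (\ref{monad}), $\tilde F^R\tilde F(t)=t+[\omega_X]t=0$, so the twist fixes $\tilde F(t)$. Both claims follow, since $\epsilon=1$ for $\zeta=\xi$.
\end{proof}

\subsection{Standard autoequivalences}
For $n=2$, a dimension count suffices.

\begin{lemma}\label{std2}
If $n=2$ and $\gamma\in\Aut^{\rm st}(\Db(\CY_2))$, then $Q\gamma(\xi)=0$.
\end{lemma}

\begin{proof}
The kernel of $J$ is supported on $\tilde X\times_B\CY_2$, which has dimension $2$. As $\gamma$ is standard, the kernel of $\gamma J$ is also supported in dimension $2$, that is, in codimension $4$. The kernel of $Q$ is supported on $\CY_2\times_BX$, which has codimension $3$ in $\CY_2\times X$.

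We use the skeletal filtration of topological K-theory, which is multiplicative and preserved by pull-backs; see \cite{AH}. A complex supported in codimension $c$ has filtration at least $2c$, and $\beta$ has filtration at least $2$. So on $\tilde X\times\CY_2\times X$ the product of $\beta$ with the two kernels has filtration at least $2+8+6=16$. This is the real dimension, so the product is a multiple of the class of a point. The same then holds for its push-forward $Q\gamma J(\beta)$. Being torsion, this class vanishes.
\end{proof}

For $n\geq3$, we have to mix standard autoequivalences with the other generators, so we need to know the automorphisms of $\CY_n$. The last step of the following proof is as in \cite[Sect.\ 4]{Hay}.

\begin{lemma}\label{std}
If $n\geq3$, then $\Aut^{\rm st}(\Db(\CY_n))\subset\Gamma$.
\end{lemma}

\begin{proof}
The variety $B$ is $\IQ$-factorial, and $\Pic(B)_\IQ=\Pic(\tilde X^n)_\IQ^W=\Pic(X)_\IQ$. As $n\geq3$, the preimage in $B$ of the big diagonal is the image of $\{\tilde x_1=\tilde x_2\}$. Hence the exceptional divisor of $\mu$ is irreducible; denote its class by $2\delta$. It follows that
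\[\Pic(\CY_n)_\IQ=\Pic(X)_\IQ\oplus\IQ\delta=\pi^*\Pic(X^{[n]})_\IQ.\]
Since $\CY_n$ is simply connected, its Picard group is torsion free. So every line bundle is $\tau$-invariant and descends to $X^{[n]}$. Thus shifts and tensor products with line bundles are lifts of local autoequivalences.

Next we study the top intersection form. For a surface $S$ with numerically trivial canonical class and $l\in\Pic(S)$, \cite[Thm.\ 4.2]{EGL} gives
\[\sum_{m\geq0}\frac{z^m}{(2m)!}\int_{S^{[m]}}(l-\delta)^{2m}=\exp\bigl(l^2\,u(z)+c_2(S)\,v(z)\bigr)\]
with universal power series $u$ and $v$. For a K3 surface, the coefficient of $z^m$ is
\[P_m(q)=\frac{(q-2m+2)^m}{2^m\,m!},\qquad q=l^2,\]
by the Beauville--Fujiki relation. Setting $q=0$ gives $24v(z)=z^2/2+O(z^3)$. The series for $X$ is the series for a K3 surface multiplied by $\exp(-12v(z))=1-z^2/4+O(z^3)$. So its coefficient of $z^n$ is
\[P_n(q)-\tfrac14P_{n-2}(q)+(\text{terms of degree}<n-2).\]
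This agrees with $P_n(q)$ in degrees $n$ and $n-1$ but not in degree $n-2$. Hence its roots $\lambda_1,\dots,\lambda_n$ are not all equal. By homogeneity, there is a constant $c\neq0$ with
\[\int_{\CY_n}(l-a\delta)^{2n}=c\prod_{i=1}^n(l^2-\lambda_ia^2).\]

Let $f\in\Aut(\CY_n)$. The factors above are irreducible quadrics, so $f^*$ permutes them up to scalars. It therefore preserves the pencil spanned by $l^2$ and $a^2$. The only member of rank one is $a^2$, so $f^*$ preserves the hyperplane $\mu^*\Pic(B)_\IQ$. Consequently $f$ and $f^{-1}$ preserve the set of curves contracted by $\mu$, and $f$ descends to an automorphism of $B$.

The group $W$ acts freely on $\tilde X^n$ outside codimension $2$, and the free locus is the universal cover of the smooth locus of $B$. So $f$ lifts to the free locus, and then by normalisation to an automorphism of $\tilde X^n$ which normalises $W$. This automorphism permutes the projections to $\tilde X$, since they correspond to the lines of holomorphic $2$-forms of rank two. After composing with an element of $\sym_n$, it is thus of the form $f_1\times\dots\times f_n$. Conjugating elements of $(\IZ/2\IZ)^{n-1}$ shows that each $f_i$ commutes with $\iota$. Conjugating transpositions shows that $f_if_1^{-1}\in\{\id,\iota\}$. So all $f_i$ lift the same $g\in\Aut(X)$, and $f_*$ is a lift of the induced autoequivalence $(g_*)^{[n]}$.
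\end{proof}

\subsection{Kernels on the surface}
We will not need a description of $\Aut(\Db(X))$. The following decomposition of arbitrary kernels takes its place.

\begin{lemma}\label{decomp}
Every class in $K_0(U)$ has the form $[\kr\oplus\rho^*\kl]$, where $\kl\in\Db(X\times X)$ and $\kr\in\Db(U)$ is supported over a finite union $\Sigma\subset X\times X$ of irreducible surfaces, each of which surjects onto both factors.
\end{lemma}

\begin{proof}
The classes of this form are a subgroup. We first show that it contains every line bundle $L$ on $U$. The pull-back of $L$ to $\tilde X\times\tilde X$ is a box product of two $\iota$-invariant line bundles, and these descend to $X$. So, up to a pull-back from $X\times X$, the bundle $L$ becomes trivial on $\tilde X\times\tilde X$. It is then $\ko_U$ or $\rho^*(\omega_X\boxtimes\ko_X)$.

Let $\kv$ be a vector bundle on the fourfold $U$. Tensor it with the Koszul complex of five general sections of a sufficiently ample line bundle $H$. This expresses $[\kv]$ through the classes $[\kv\otimes H^i]$ with $1\leq i\leq5$. So we may assume that $\kv$ is ample and globally generated, of rank $r\geq2$. Then $r-1$ general sections give an exact sequence
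\[0\to\ko_U^{\oplus(r-1)}\to\kv\to\det\kv\to\det\kv|_D\to0.\]
Here $D$ is their degeneracy locus. It is smooth of codimension $2$, since the next degeneracy locus has expected codimension $6$.

For a map of vector bundles $\ke\to\kf$ on an irreducible projective variety, with $\ke^\vee\otimes\kf$ ample, a degeneracy locus is non-empty if its expected dimension is non-negative, and connected if its expected dimension is positive; see \cite[Thm.\ 1.1]{FL}. Applied on $U$, this shows that $D$ is irreducible. Applied on the fibres of the two projections $U\to X$, which are K3 surfaces, it shows that $D$ surjects onto both factors. So $[\kv]$ has the required form.
\end{proof}

\subsection{Compositions of local and induced autoequivalences}
The following is the main step.

\begin{proposition}\label{vanishing}
If $n\geq3$, then $Q\gamma(\xi)=0$ for every $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
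The class $Q\gamma(\xi)$ is torsion. By Lemma \ref{kx}, it is enough to show that
\begin{equation}\label{goal}
Q\gamma J(\beta)\in2K(X).
\end{equation}

\smallskip\noindent
\emph{Step 1: choices.} Write $\gamma=\gamma_m\cdots\gamma_1$ with $m\geq1$, where the kernel of $\gamma_s$ is of type (L) or (I), given by an object $\kp'_s$. We call the index $s$ local or induced accordingly. For induced $s$, choose $\kr_s$, $\kl_s$ and $\Sigma_s$ as in Lemma \ref{decomp}, with $[\kp'_s]=[\kr_s\oplus\rho^*\kl_s]$.

The equivariant class of a box power $\ke^{\boxtimes n}$ depends only on $[\ke]\in K_0(U)$. Indeed, the series $\sum_d[\ke^{\boxtimes d}]$ is multiplicative in exact triangles for the induction product; compare \cite{At}. So, for the purpose of computing (\ref{goal}), we may replace $\kp'_s$ by $\kr_s\oplus\rho^*\kl_s$.

Let $\Bbbk\subset\IC$ be a countable algebraically closed field over which $X$ and all components of the $\Sigma_s$ are defined. We are free to choose the points which define $J$ and $Q$. We take $a_2,\dots,a_n,b_3,\dots,b_n$ to be independent generic points over $\Bbbk$. This means that together they generate a field of transcendence degree $2(2n-3)$ over $\Bbbk$.

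\smallskip\noindent
\emph{Step 2: the kernel of $Q\gamma J$.} Call a pair $e=(s,i)$ with $s$ induced and $1\leq i\leq n$ an \emph{edge}. Let $M$ be the smooth projective, in general disconnected, scheme which parametrises the following data.
\begin{itemize}
\item Points $\tilde x\in\tilde X$, $x'\in X$ and $\bx^1,\dots,\bx^{m-1}\in X^n$. We put $x=\varpi(\tilde x)$ and
\[\bx^0=(x,a_2,\dots,a_n),\qquad\bx^m=(x',x',b_3,\dots,b_n).\]
\item For each local $s$, an isomorphism $\phi^s\colon Y_{\bx^{s-1}}\to Y_{\bx^s}$.
\item For each induced $s$, a permutation $\sigma_s\in\sym_n$. The \emph{ends} of the edge $e=(s,i)$ are then $e^-=x^{s-1}_i$ and $e^+=x^s_{\sigma_s(i)}$.
\item A partition of the edges into \emph{tied} and \emph{free} ones.
\item For each tied edge $e$, an isomorphism $\phi_e\colon\tilde X_{e^-}\to\tilde X_{e^+}$.
\end{itemize}
Let $\nu\colon\tilde M\to M$ be the finite \'etale morphism which parametrises, in addition, isomorphisms $\phi_e\colon\tilde X_{e^-}\to\tilde X_{e^+}$ for the free edges, subject to the single condition
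\begin{equation}\label{constraint}
\phi^m\cdots\phi^1(j(\tilde x))=h(x').
\end{equation}
Here $\phi^s=\sum_i\phi_{(s,i)}$ for induced $s$. The group $\fG=\sym_n^{m-1}\times\sym_2$ acts on $M$ and $\tilde M$ by relabelling the entries of $\bx^1,\dots,\bx^m$. The map $\nu$ is equivariant, and $r=(\tilde x,x')\colon M\to\tilde X\times X$ is invariant.

Let $\kf\in\Db_\fG(M)$ be the tensor product of the following objects: the pull-back of $\kp'_s$ along $\phi^s\colon M\to U_n$ for each local $s$; the pull-back of $\kr_s$ along $\phi_e\colon M\to U$ for each tied edge $e=(s,i)$; and the pull-back of $\kl_s$ along $(e^-,e^+)$ for each free edge $e=(s,i)$. We claim that the kernel of $Q\gamma J$ has class
\begin{equation}\label{kernel}
[(r_*\nu_*\nu^*\kf)^\fG]\in K_0(\tilde X\times X).
\end{equation}

Indeed, by the composition rule for equivariant kernels, this kernel is the $\fG$-invariant direct image of a product on $\tilde X\times Y^{m-1}\times X$. The $s$-th factor is the pull-back of the kernel of $\gamma_s$ along $(y^{s-1},y^s)$, where $y^0=j(\tilde x)$ and $y^m=h(x')$. For induced $s$, this factor is a direct image from the \'etale cover in (I). Expand the tensor product of the objects $\kr_s\oplus\rho^*\kl_s$, and put each summand on its own copy of that cover. The fibre product of the resulting covers is $\tilde M$, via $y^s=\phi^s(y^{s-1})$. Now (\ref{kernel}) follows from base change and the projection formula.

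\smallskip\noindent
\emph{Step 3: d\'evissage.} The object $\kf$ is supported on the closed $\fG$-invariant subset $M_0\subset M$ defined by two conditions:
\begin{enumerate}
\item[(a)] $\bx^{s-1}$ and $\bx^s$ agree up to a permutation for every local $s$;
\item[(b)] $(e^-,e^+)\in\Sigma_s$ for every tied edge $e=(s,i)$.
\end{enumerate}
Hence $[\kf]$ is an integral combination of classes $[\Inf_H^\fG\ke]$. Here $V\subset M_0$ is an integral closed subscheme, $H\subset\fG$ is its stabiliser, and $\ke$ is an $H$-equivariant coherent $\ko_V$-module. This follows by noetherian induction. Any equivariant sheaf is filtered by equivariant sheaves on its reduced support. Such a sheaf maps to the direct sum of its restrictions to the irreducible components, and the kernel and cokernel of this map have smaller support.

The contribution of $\ke$ to (\ref{kernel}) is $[(r_*\nu_*\nu^*\ke)^H]$. If $x$ is constant on $V$, then so is $\tilde x$. The contribution is then a direct image from $\{\tilde x\}\times X$, and it kills $\beta$ because $\rk\beta=0$. Thus (\ref{goal}) follows from the next claim, which shows that all other contributions are divisible by $2$.

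\smallskip\noindent
\textbf{Claim.} \emph{If $x$ is not constant on $V$, then $\nu^{-1}(V)$ is a disjoint union of two $H$-invariant open subschemes which are $H$-equivariantly isomorphic over $V$.}

\smallskip\noindent
\emph{Step 4: two paths.} The permutations $\sigma_s$ and the partition of the edges are constant on $V$. Form a directed graph whose vertices are the distinct morphisms $V\to X$ among the $x_i^s|_V$, and in which the edge $e$ runs from $e^-$ to $e^+$. The group $H$ acts on this graph and preserves the sets of tied and of free edges. It fixes $x$, $x'$ and every vertex which is a constant morphism.

Since $V$ is integral, condition (a) says that for local $s$ the formal sums of vertices $\sum_ix_i^{s-1}$ and $\sum_ix_i^s$ are equal. So the boundary of the sum of all edges telescopes to $\sum_ix_i^m-\sum_ix_i^0$. Modulo $2$, this is
\begin{equation}\label{boundary}
x+a_2+\dots+a_n+b_3+\dots+b_n.
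\end{equation}

Let $\Lambda$ be the graph whose vertices are the $H$-orbits of vertices, and whose edges are the $H$-orbits of edges \emph{of odd cardinality}. Modulo $2$, the sum of all edges maps to the sum of the edges of $\Lambda$ in the quotient graph. Therefore the vertices of odd degree in $\Lambda$ are exactly the $2n-2$ distinct vertices in (\ref{boundary}).

A connected component of a finite graph has an even number of vertices of odd degree. So, disregarding directions, there is a path $\Pi_1$ in $\Lambda$ without repeated edges which joins two distinct vertices from (\ref{boundary}). After removing its edges, $2n-4$ vertices of odd degree remain. As $n\geq3$, we find a second such path $\Pi_2$ which has no edge in common with $\Pi_1$.

Each of the two paths contains an orbit of free edges. To see this, note that at least one of its endpoints is a point $c$ among the $a_i$ and $b_i$. Let $p\in X$ be generic over $\Bbbk$, and suppose that $(p,p')$ or $(p',p)$ lies in some $\Sigma_s$. Every component of $\Sigma_s$ is dominant and generically finite over both factors. Hence there are only finitely many such $p'$, they are again generic, and $\Bbbk(p)$ and $\Bbbk(p')$ have the same algebraic closure in $\IC$. Suppose that the path consists of tied edges only. By (b) and induction along the path, each of its vertices is a constant morphism whose value is generic and algebraic over $\Bbbk(c)$. But the other endpoint is either $x$, which is not constant, or a generic point independent of $c$. This is a contradiction.

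\smallskip\noindent
\emph{Step 5: proof of the claim.} For a vertex $\bar v$ of $\Lambda$, let
\[\mathbb T_{\bar v}=\sum_{v\in\bar v}v^*\tilde X.\]
This is an $H$-equivariant torsor on $V$. Let $\bar e$ be an edge of $\Lambda$ from $\bar v$ to $\bar w$. The map $\bar e\to\bar v$, $e\mapsto e^-$, is a map of transitive $H$-sets, and $\bar e$ has odd cardinality. So all its fibres have odd cardinality. By Subsection \ref{model}, this identifies $\sum_{e\in\bar e}(e^-)^*\tilde X$ equivariantly with $\mathbb T_{\bar v}$. The same holds at the other end. On $\nu^{-1}(V)$, where $\phi_e$ is defined for every edge, we obtain an $H$-equivariant isomorphism
\[\phi_{\bar e}=\sum_{e\in\bar e}\phi_e\colon\nu^*\mathbb T_{\bar v}\to\nu^*\mathbb T_{\bar w}.\]

Compose these isomorphisms, or their inverses, along $\Pi_1$. The torsors at the two endpoints are equivariantly trivialised by the given lifts $\tilde x$, $\tilde a_i$ or $\tilde b_i$. So the composition is an $H$-invariant locally constant function
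\[\hol\colon\nu^{-1}(V)\to\IZ/2\IZ.\]

By Step 4, we can choose orbits of free edges $\bar e_1$ in $\Pi_1$ and $\bar e_2$ in $\Pi_2$. Replace $\phi_e$ by the other isomorphism $\tilde X_{e^-}\to\tilde X_{e^+}$ for every $e\in\bar e_1\cup\bar e_2$. This changes an even number of the $\phi_e$, so it preserves (\ref{constraint}). It therefore defines an involution of $\nu^{-1}(V)$ over $V$, which commutes with $H$. Among the isomorphisms $\phi_{\bar e}$ along $\Pi_1$, it changes exactly one, namely $\phi_{\bar e_1}$. So it exchanges $\hol^{-1}(0)$ and $\hol^{-1}(1)$. This proves the claim and the proposition.
\end{proof}

\subsection{Application to the twist}
Since $N$ is normal, its product with any subgroup of $\Aut(\Db(\CY_n))$ is again a subgroup.

\begin{thm}\label{main}
Let $X$ be an Enriques surface, let $\ka\subset\Db(X)$ be an admissible subcategory which carries the torsion, and let $k\in\IZ$.
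\begin{enumerate}
\item For $n\geq2$, the power $\tilde T_{F(\ka)}^k$ lies in $\Aut^{\rm st}(\Db(\CY_n))\cdot N$ if and only if $k$ is even.
\item For $n\geq3$, we have $G_n\subset\Gamma\cdot N$, and $\tilde T_{F(\ka)}^k$ lies in $\Gamma\cdot N$ if and only if $k$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusion $G_n\subset\Gamma\cdot N$ follows from Lemmas \ref{inN} and \ref{std}. Even powers of the twist lie in $N$ by Proposition \ref{action}.

The group $N$ fixes $\xi$. So by Lemma \ref{std2}, Lemma \ref{std} and Proposition \ref{vanishing}, every element $\gamma$ of the group in (1) or (2) satisfies $Q\gamma(\xi)=0$. In particular, $Q(\xi)=0$. On the other hand, Proposition \ref{action} and Lemma \ref{xi} give
\[Q\tilde T_{F(\ka)}^k(\xi)=Q(\xi)+kQ\tilde F(t)=kt,\]
which is non-zero for odd $k$.
\end{proof}

Taking $\ka=\Db(X)$ and using Lemma \ref{inN}, we obtain Theorem \ref{thmA} and Theorem \ref{thmB}(1).

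\begin{corollary}\label{descent}
Let $n\geq3$ and let $T\in\Aut(\Db(X^{[n]}))$ be a descent of $\tilde T$. Then no odd power of $T$ lies in the group generated by the standard, local and induced autoequivalences, the spherical twists, and the twists $T_E$ along exceptional objects.
\end{corollary}

\begin{proof}
By Subsection \ref{lifts} and Lemma \ref{sphlift}, the lifts of all these generators lie in $G_n$, and so does $\tau_*$. Hence both lifts of any element of the group they generate lie in $G_n$.
\end{proof}

\begin{remark}\label{even}
The restriction to odd $k$ is necessary for the groups in Theorem \ref{main}. We do not know whether it is necessary in Theorem \ref{thmA}, or for $G_n$ with $n\geq3$. Since $\tilde T^2\in N$, the invariant used here cannot decide this.
\end{remark}

\section{The Hilbert square}\label{square}

For $n=2$, the graph in the proof of Proposition \ref{vanishing} need not contain a second path, and the proposition is in fact false. Let $\varphi=T_{\ko_X}\in\Aut(\Db(X))$ be the reflection from Theorem \ref{thmB}(2). By (\ref{TI}), its kernel is the complex
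\[[\kp_0\oplus\kp_1\to\ko_\Delta],\qquad\kp_0=\ko_X\boxtimes\ko_X,\quad\kp_1=\omega_X^\vee\boxtimes\omega_X,\]
placed in degrees $-1$ and $0$.

We have $\Hom^*(\ko,F(E))=0$ for all $E\in\Db(X)$; see \cite[Lem.\ 3.2]{KS}. Hence
\[\ki=\langle F(\Db(X)),\ko\rangle\subset\Db(X^{[2]})\]
is admissible. Let $i$ be its embedding. By (\ref{triangle}), $\ki$ is also generated by $\ko$ and the image of $\sC$. It contains the summands $\ko$ and $\ko\otimes\mathrm{sgn}$ of $\sC(\ko_X)$.

Let $S=\omega_X^{[2]}=\Inf_1^{\sym_2}(\omega_X\boxtimes\ko_X)$. Then $S\otimes\omega_{X^{[2]}}\simeq S$ and
\[\Hom^*(S,S)\simeq\Ho^*(X^2,\ko)\oplus\Ho^*(X^2,\omega_{X^2})\simeq\IC\oplus\IC[-4],\]
so $S$ is spherical.

\begin{proposition}\label{relation}
We have $\varphi^{[2]}\simeq T_\ki\circ\ST_S$.
\end{proposition}

\begin{proof}
The kernel of $\varphi^{[2]}$ is induced from the $\sym_2$-equivariant complex
\[\kk=[\kp_0\oplus\kp_1\to\ko_\Delta]^{\boxtimes2}.\]
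It has the subcomplexes $\kk_a=[\kp_a\to\ko_\Delta]^{\boxtimes2}$ for $a=0,1$. Their intersection is $\ko_\Delta^{\boxtimes2}$, which gives the identity functor, and
\begin{equation}\label{quotient}
\kk/(\kk_0+\kk_1)\simeq\bigl((\kp_0\boxtimes\kp_1)\oplus(\kp_1\boxtimes\kp_0)\bigr)[2].
\end{equation}

Let $\Theta$ be the functor defined by $\kk_0$. The direct image of $[\kp_0\to\ko_\Delta]$ to either factor of $X\times X$ vanishes, because $\Ho^*(X,\ko_X)=\IC$. Hence $p_{1*}\Theta=0$, and so $\Theta$ takes values in $\ki^\perp$. The cone of $\id\to\Theta$ is given by the terms of $\kk_0$ in degrees $-1$ and $-2$. The first of these defines $\sC\sC^R$, and the second takes values in $\langle\ko,\ko\otimes\mathrm{sgn}\rangle$. So this cone takes values in $\ki$. It follows that $\Theta=\cone(ii^R\to\id)$.

The complex $\kk_1$ defines the conjugate of $\Theta$ by $\mathrm M_{\omega_{X^{[2]}}}$. By (\ref{TI}), the sum $\kk_0+\kk_1$ therefore defines $T_\ki$. The kernel induced from (\ref{quotient}) is $S^\vee\boxtimes S[2]$. We obtain a triangle of kernels
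\[T_\ki\to\varphi^{[2]}\to S^\vee\boxtimes S[2].\]

The object $S=\sC(\omega_X)$ lies in both $\ki$ and $\ki\otimes\omega_{X^{[2]}}$. So (\ref{TI}) gives $T_\ki(S)\simeq\cone(S\oplus S\to S)\simeq S[1]$. Composing the triangle with $T_\ki^{-1}$ shows that the kernel of $T_\ki^{-1}\varphi^{[2]}$ is the cone of a morphism $S^\vee\boxtimes S\to\ko_\Delta$ on $X^{[2]}\times X^{[2]}$. The space of such morphisms is $\Hom(S,S)=\IC$. Our morphism is non-zero, because the kernel of an equivalence is indecomposable. So it is the evaluation map up to a scalar, and its cone is the kernel of $\ST_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
By Lemma \ref{sphlift}, $S\simeq\pi_*L_1$ and $\pi^*S\simeq L_1\oplus L_2$ with $L_2=\tau^*L_1$. As $S$ is a vector bundle of rank two on $X^{[2]}$, the $L_i$ are line bundles. The same lemma shows that $\ST_{L_1}\ST_{L_2}$ lifts $\ST_S$. By (\ref{factor}), $\tilde T\circ\ST_\ko\simeq\tilde T_\ki$ lifts $T_\ki$. Now Proposition \ref{relation} shows that $\tilde T\circ\ST_\ko\circ\ST_{L_1}\circ\ST_{L_2}$ lifts $\varphi^{[2]}$. In particular, $\tilde T\in G_2$.
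\end{proof}

\begin{remark}
Together with Theorem \ref{thmA}, this shows that the lifts of $\varphi^{[2]}$ to $\CY_2$ are not compositions of standard autoequivalences and spherical twists either.
\end{remark}

\end{document}
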